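# An Optimal Finite-Sample Causal Bootstrap for Arbitrary Designs

Claude

*Autonomous unpublished manuscript*

## Abstract

Design-based inference holds the potential outcomes fixed and asks how an estimate varies with the treatment assignment. Brennan et al. (2025) bound this variance for general designs with an integer program. Their validity theorem assumes outcomes sampled i.i.d. from a finite grid, and it does not address coverage. We give a closed-form variance bound and a bootstrap confidence interval that are valid in finite samples for every fixed table of bounded outcomes, every probabilistic design, and every estimator that is linear in the outcomes. The interval uses the superquantile of the bootstrap distribution, plus a slack that is of order $1/N$ in standard settings. We prove that both terms are optimal over designs; with the usual quantile, coverage can be arbitrarily close to zero. We also extend the sharp variance bound of Aronow, Green and Lee to a wide class of mechanisms, prove that no valid bound is asymptotically smaller, and show that the same value is not attainable for all mechanisms.

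## 1. Introduction

In a randomized experiment on a fixed set of units, such as the regions of a country, the assignment is the only source of randomness. The uncertainty of an estimate then depends on potential outcomes that are never observed. The causal bootstrap (Imbens & Menzel, 2021) fills in these outcomes and reruns the randomization. Under complete randomization, the least favorable way to fill them in is the isotone copula, which matches treated and control outcomes by rank.

Brennan et al. (2025) treat other designs by maximizing the variance over the missing outcomes with an integer program. Their main result (Theorem 4.1, with full hypotheses in their Theorem A.1) says that its value $V^*$ satisfies $\mathbb P(V^*\ge \mathrm{Var}_Z[\hat\tau])\ge 1-\beta$ for an explicit $\beta$. The proof draws the outcomes i.i.d. from a super-population and needs the program's grid to contain all of them. This leaves open whether such a guarantee holds for a fixed population, whether a bootstrap interval covers, and how small a valid bound can be.

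In this paper we address all three questions. Let $\lambda$ be the largest eigenvalue of the correlation matrix of the assignment.

1. **Validity.** We obtain the same type of variance guarantee with no sampling assumption, grid or integer program, together with a confidence interval of coverage at least $1-\alpha$ at every sample size (Theorem 2.2). No central limit theorem or condition on joint treatment probabilities is needed.
2. **Optimality of the interval.** No procedure that is valid for all designs with $\lambda\le2$ can replace our superquantile by a smaller limit (Theorem 3.1). Our slack has the optimal dependence on $N$, $\lambda$ and the error probability (Theorem 3.3).
3. **Sharpness of the variance.** For a class that includes stratified, rerandomized and locally dependent designs, we give the asymptotically smallest valid variance bound (Theorems 4.1, 4.2 and 4.5).

Section 2 presents the procedure, Section 3 the lower bounds, and Section 4 the sharp variance bounds. Proofs are in the Appendix.

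### 1.1 Related works

Aronow et al. (2014) sharpened the variance bound of Neyman (1923) for complete randomization. Yu et al. (2024) extend the sharp bound and the causal bootstrap to stratified experiments, and note that rank-preserving imputation fails for matched pairs. The classical bound for pairs is due to Imai (2008).

For general designs, Harshaw et al. (2021) optimize over quadratic variance bounds. Klosin & Roth (2026) give an admissible quadratic estimator and prove its consistency under further asymptotic conditions. Our imputation step is closest to Chattopadhyay & Imbens (2026), who show that imputation gives variance estimators that are conservative *in expectation* for arbitrary designs. We claim no novelty for that step. What we add is a high-probability guarantee from second moments alone, its extension to coverage, and matching lower bounds.

Sandoval et al. (2026) and Freidling (2026) derive finite-sample intervals from concentration inequalities for specific designs. Randomization quantiles are known to be valid for average effects in standard designs, asymptotically after studentization (Wu & Ding, 2021), and exactly for binary outcomes in three balanced designs (Sudijono et al., 2026).

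We use several known tools. The superquantile, or conditional value-at-risk, is developed by Rockafellar & Uryasev (2002), and Pinelis (2014) studies it as a bound on quantiles. Bounding the lower tail of a convex function by a tangent plane is a standard device. Our main lower bound uses the flat Fourier spectrum of finite-field multiplication, familiar from bent functions (Nyberg, 1991).

## 2. Our bootstrap procedure

### 2.1 Notation and background

A *table* is a fixed vector $y=(y_i(0),y_i(1))_{i\le N}\in\mathbb R^{2N}$, with average effect $\tau=N^{-1}\sum_i(y_i(1)-y_i(0))$. The *design* is the known law of $Z\in\{0,1\}^N$. It is probabilistic, meaning $P_i=\mathbb P(Z_i=1)\in(0,1)$, and it is *balanced* if all $P_i=1/2$. A *statistic* is a function of $Z$ and the observed outcomes $Y_i=y_i(Z_i)$. Put

$$\xi_i=\frac{Z_i-P_i}{\sqrt{P_i(1-P_i)}},\qquad R=\mathbb E[\xi\xi^\top],\qquad \lambda=\|R\|_{\rm op},$$

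$$r_i=\sqrt{\frac{1-P_i}{P_i}},\qquad \kappa^2=\max_i\,(r_i^2+r_i^{-2}).$$

Then $|\xi_i|\le\kappa$, and balanced designs have $\kappa^2=2$. Complete randomization has $\lambda=N/(N-1)$ and matched pairs have $\lambda=2$.

Let $e(z,y)$ be the error $\hat\tau-\tau$ under assignment $z$ and table $y$. We assume only that it is linear in $y$. This covers the linear- and quadratic-in-treatment estimators of Brennan et al., the Hájek estimator, and least squares with any number of covariates. An adjustment fitted out of sample is handled by passing to residuals. Define

$$\sigma(y)^2=\mathrm{Var}_Z[e(Z,y)]=\mathrm{Var}_Z[\hat\tau],\qquad L^2=\max_{\|y\|=1}\mathbb E[e(Z,y)^2].$$

The constant $L^2$ is the top eigenvalue of a known $2N\times 2N$ matrix. For the Horvitz–Thompson (HT) estimator,

$$e(Z,y)=\frac{\langle\xi,u\rangle}{N},\qquad u_i=r_iy_i(1)+r_i^{-1}y_i(0),\tag{1}$$

so $\sigma(y)^2=u^\top Ru/N^2$ and $L\le\kappa\sqrt\lambda/N$. HT is the difference in means when the $P_i$ are equal and the group sizes are fixed.

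The *superquantile* of a random variable $X$ with quantile function $Q$ is the mean of its upper $\alpha$-tail:

$$S_\alpha(X)=\frac1\alpha\int_{1-\alpha}^1Q(t)\,dt=\max\{\mathbb E[XW]:0\le W\le1/\alpha,\ \mathbb EW=1\}.\tag{2}$$

### 2.2 Our approach

Fix tables $m^1,\dots,m^K$ with $\|y-m^k\|_\infty\le B$ for all $k$. Let the prediction $m$ be any point of their convex hull; it may depend on the data in any way. For example, if outcomes lie in $[0,1]$, then $K=4$ and $B=1$ allow us to predict each arm by its sample mean. Impute the whole table by

$$\hat y_i(a)=m_i(a)+\frac{\mathbb I(Z_i=a)}{\mathbb P(Z_i=a)}\,\big(Y_i-m_i(a)\big).$$

The imputation error is

$$\hat y_i(1)-y_i(1)=r_i\xi_i\big(y_i(1)-m_i(1)\big),\qquad \hat y_i(0)-y_i(0)=-r_i^{-1}\xi_i\big(y_i(0)-m_i(0)\big).\tag{3}$$

The *bootstrap error* is $e^*=e(Z',\hat y)$, where $Z'$ is a fresh draw from the design. Its superquantiles are computed with the data held fixed.

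The table $\hat y$ is far from $y$. However, a convex function can decrease only as fast as its tangent plane, and by (3) the tangent plane is linear in $\xi$.

**Lemma 2.1.** *Let $\Phi:\mathbb R^{2N}\to\mathbb R$ be convex and $\ell$-Lipschitz. There are nonrandom $c^1,\dots,c^K\in\mathbb R^N$ with $\|c^k\|\le\ell\kappa B$ such that, for every assignment,*

$$\Phi(\hat y)\ge\Phi(y)-\max_k\langle c^k,\xi\rangle .$$

### 2.3 Finite-sample validity

Let $s=L\kappa B\sqrt{K\lambda}$. For HT, $s\le\kappa^2B\sqrt K\,\lambda/N$.

**Theorem 2.2.** *For every $N$, every probabilistic design, every estimator linear in the outcomes, every table as above and all $\alpha,\beta\in(0,1)$:*

*(a) The statistic $V^\dagger=\big(\sigma(\hat y)+s/\sqrt\beta\big)^2$ satisfies*

$$\mathbb P\big(V^\dagger\ge\mathrm{Var}_Z[\hat\tau]\big)\ge1-\beta .$$

*(b) The superquantile bootstrap covers:*

$$\mathbb P\big(|\hat\tau-\tau|\le S_\alpha(|e^*|)+s/\alpha\big)\ge1-\alpha .$$

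*The same holds with both absolute values removed.*

The slack is smaller for designs with light tails.

**Corollary 2.3.** *Suppose $\mathbb E\exp\langle c,\xi\rangle\le\exp(\nu\|c\|^2/2)$ for all $c$. Then $s/\sqrt\beta$ may be replaced by $L\kappa B\sqrt{2\nu\log(K/\beta)}$. For HT, $s/\alpha$ may be replaced by $2\nu\kappa^2B\log(2K/\alpha)/N$.*

To see how tight these bounds are, take HT under a balanced design with $m_i(1)=-m_i(0)=\hat\tau/2$. The vector (1) of the imputed table is $\hat u_i=2Y_i-\xi_i\hat\tau$. If the effect is constant, then $\hat u-u=(\tau-\hat\tau)\xi$. The bootstrap error and the true error $e(Z',y)$ are then within $\sqrt{\lambda/N}\,|\hat\tau-\tau|$ in $L^2$. So under constant effects the bootstrap recovers the true law, to first order, for every balanced design with $\lambda=o(N)$.

For fair coin flips and arbitrary bounded effects, $e^*$ is a weighted sum of independent signs. When $N\sigma(\hat y)^2$ stays away from zero, the 95% half-width is $2.34+o(1)$ estimated standard errors. The corresponding constant for the empirical Bernstein interval of Freidling (2026) is $\sqrt{2\log40}\approx2.72$.

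### 2.4 Comparing with the integer program

The failure probability of Brennan et al. depends on the design only through the mean treatment probability and $\sum_{i,j}\mathrm{Cov}(Z_i,Z_j)$. These quantities cannot suffice for fixed tables. Treat one of two equal clusters at random, so that the sum is zero. Let $y_i(1)=1$ in the first cluster and let all other entries be zero. The variance is $1/4$. With probability $1/2$ only zeros are observed, and their marginal constraint with slack $\epsilon$ then forces $V^*\le\epsilon^2/4$.

Their bound can also exceed ours by a factor of order $N$. Take matched pairs in which all four potential outcomes equal $1$ in half of the pairs and $-1$ in the rest. The variance is zero, and $V^\dagger\le16/(\beta N^2)$ with $m=0$. Their program may impute the missing treated and control outcomes as $(1,-1)$ in half of the pairs and $(-1,1)$ in the others. This matches the marginals exactly and gives $V^*\ge2/N$.

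### 2.5 Confounded assignments

Theorem 2.2 holds for each pair of a table and a design, so it covers a known mechanism that depends on the table. Now suppose that $\xi$, $\hat y$, $\sigma$ and $L$ are computed from a nominal design, while $Z$ follows an unknown law $\mathbb Q$ that may depend on $y$.

**Corollary 2.4.** *If $|\mathbb E_{\mathbb Q}\xi_i|\le\delta$ for all $i$ and $\|\mathrm{Cov}_{\mathbb Q}(\xi)\|_{\rm op}\le\lambda'$, then with $\mathbb Q$-probability at least $1-\beta$,*

$$\sigma(y)\le\sigma(\hat y)+L\kappa B\big(\delta\sqrt N+\sqrt{K\lambda'/\beta}\big).$$

Theorem 4.3 of Brennan et al. bounds the same nominal variance for independently assigned units with confoundedness at most $\delta$. Conditionally on the table, their hypotheses imply ours with $\lambda'=1+\delta$. We do not need independence.

## 3. Matching lower bounds

In this section $\hat\tau$ is the HT estimator. This does not restrict the competing procedures, since any lower confidence limit can be written as $\hat\tau-\hat c$ for a statistic $\hat c$. We write $W_p$ for the Wasserstein distance.

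### 3.1 The superquantile is necessary

The natural strengthening of Theorem 2.2(b) would use the $(1-\alpha)$-quantile. No procedure achieves this for all designs.

**Theorem 3.1.** *Let $G$ be a law with mean zero and finite variance, let $0<\alpha<\alpha'<1$, and let $\epsilon>0$. There are a constant $B$ and, for infinitely many $N$, a balanced design with $\lambda\le2$ with the following property.*

*Let $\hat c$ be any statistic with $\mathbb P(\hat\tau-\tau>\hat c)\le\alpha$ for all tables in $[-B,B]^{2N}$. Then there is such a table with $y(1)=y(0)$ for which the law of $\sqrt N(\hat\tau-\tau)$ is within $\epsilon$ of $G$ in $W_2$, and*

$$\mathbb P\big(\sqrt N\,\hat c\ge S_{\alpha'}(G)-\epsilon\big)\ge\alpha'-\alpha .$$

Since $S_{\alpha'}(G)\to S_\alpha(G)$ as $\alpha'\downarrow\alpha$, valid critical values cannot concentrate below the superquantile of the true error law on all such designs and tables. Ours, with $m=0$, equals that superquantile plus $O(1/N)$ on every one of them. For normal $G$, the constant $2.34$ is therefore optimal among equal-tailed 95% intervals that are valid for all designs.

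**Corollary 3.2.** *Let $0<\alpha<\alpha'<1$. In the one-sided form of Theorem 2.2(b) with $m=0$, replace $S_\alpha(e^*)$ by the $(1-\alpha)$-quantile of $e^*$. For arbitrarily large $N$, the resulting limit fails with probability at least $\alpha'$ on a balanced design with $\lambda\le2$ and uniformly bounded outcomes.*

### 3.2 The slack is necessary

**Theorem 3.3.** *Let $0<\beta\le1/4$, let $\lambda$ be a positive integer, and let $N\ge\lambda/(4\beta)$. There is a balanced design with this value of $\lambda$ for which the following hold.*

*(a) If $\mathbb P(\tilde\sigma\ge\sigma(y))\ge1-\beta$ for all $y\in[-1,1]^{2N}$, then on the zero table $\tilde\sigma\ge\lambda/(N\sqrt{8\beta})$ with probability at least $1/2$.*

*(b) If $\mathbb P(\hat\tau-\tau>\hat c)\le\beta$ for all $y\in[-1,1]^{2N}$, then on the zero table $\hat c\ge\lambda/(8\beta N)$ with probability at least $1/2$.*

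On the zero table, with $m=0$ and $\alpha=\beta$, our two bounds are at most $2\lambda/(N\sqrt\beta)$ and $2\lambda/(\beta N)$. Both slack terms are thus optimal up to absolute constants.

## 4. Generalizing the sharp variance bound to new mechanisms

With heterogeneous effects or unequal arms, $\sigma(\hat y)$ can be conservative to first order. We now remove as much of this excess as possible. Throughout, $\hat\tau$ is the HT estimator, tables lie in $[-B,B]^{2N}$, and $v(y)=N\sigma(y)^2$. In asymptotic statements $B$, $\kappa$ and $\lambda$ stay bounded. A sequence of statistics $\tilde v$ is *valid* if $\sup_y\mathbb P(\tilde v<v(y)-\epsilon)\to0$ for every $\epsilon>0$.

### 4.1 A closed-form estimator

Partition the units in advance into groups $I_1,\dots,I_J$ of sizes $n_g$, for example by a covariate. The groups need not be related to the design, and $J=1$ is allowed. Write $u_i(1)=r_iy_i(1)$ and $u_i(0)=r_i^{-1}y_i(0)$, and let $Q_{ga}$ be the quantile function of $(u_i(a))_{i\in I_g}$. Define

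$$v^{\rm iso}(y)=\frac1N\sum_{i\ne j}R_{ij}u_iu_j+\sum_g\frac{n_g}N\int_0^1(Q_{g0}+Q_{g1})^2 .$$

By the rearrangement inequality $v^{\rm iso}(y)\ge v(y)$, with equality when treatment preserves ranks within groups. The isotone copula is applied to the diagonal terms only. Isotone imputation would also alter the off-diagonal terms, which is why it can fail outside complete randomization.

Fix $\gamma\in(0,1/2]$. Call a pair $i\neq j$ *regular* if

$$\mathbb P(Z_i=a,Z_j=b)\ge\gamma\,\mathbb P(Z_i=a)\,\mathbb P(Z_j=b)\quad\text{for all }a,b,$$

and let $n_\gamma$ count the other ordered pairs. Put $M_{ij}=R_{ij}/(1+R_{ij}\xi_i\xi_j)$ for regular pairs, which is the pairwise weighting of Horvitz & Thompson (1952), and $M_{ij}=R_{ij}$ otherwise.

Let $\hat u$ be the vector (1) of $\hat y$ with $m=0$. Let $\hat Q_{ga}$ be the quantile function of the observed $u_i(a)$ in $I_g$, with weights proportional to $1/\mathbb P(Z_i=a)$; set it to zero if none is observed. Our estimator is

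$$\hat v=\frac1N\sum_{i\ne j}M_{ij}\hat u_i\hat u_j+\sum_g\frac{n_g}N\int_0^1(\hat Q_{g0}+\hat Q_{g1})^2 .$$

It takes $O(N^2)$ operations and uses only the $P_i$ and $R$. Its error involves one more feature of the design,

$$\Gamma=\max_{|w_{ij}|\le|R_{ij}|}\mathrm{Var}\Big[\sum_{i\ne j}w_{ij}\xi_i\xi_j\Big].$$

**Theorem 4.1.** *There is a constant $C=C(B,\kappa,\lambda,\gamma)$ such that, for every probabilistic design and every fixed table,*

$$\big(\mathbb E(\hat v-v^{\rm iso}(y))^2\big)^{1/2}\le C\rho_N,\qquad\rho_N=\sqrt{\frac JN}+\frac{\sqrt\Gamma+n_\gamma}N .$$

*In particular, $\mathbb P\big(\hat v+C\rho_N/\sqrt\beta\ge v(y)\big)\ge1-\beta$.*

### 4.2 Asymptotic sharpness

**Theorem 4.2.** *Suppose $\rho_N\to0$, so that $\hat v$ is valid. Draw the units' pairs of potential outcomes independently of each other and of $Z$. Suppose their law and $P_i$ are constant within each group. Then every valid $\tilde v$ satisfies $\mathbb P(\tilde v<\hat v-\epsilon)\to0$ for all $\epsilon>0$.*

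For $J=1$ this is the sampling model of Brennan et al. with equal treatment probabilities. The proof needs $\tilde v$ to be valid only under such sampling models.

There is also a comparison on fixed tables. When all joint assignments of each pair have positive probability, the bound of Klosin & Roth (2026) exceeds $v(y)$ by the variance of the unit-level effects. If $P_i$ is constant within groups, $v^{\rm iso}(y)-v(y)$ equals that variance *minus* the variance of the effects in the rank-matched table. This is the gain of Aronow et al. over Neyman, now available for general mechanisms.

**Proposition 4.3.** *We always have $\Gamma\le\kappa^2\lambda(\lambda-1)N^2$. Moreover, $\sqrt\Gamma+n_\gamma=o(N)$ in each of the following cases:*

1. *stratified randomization with at least two units per arm in each stratum, for strata of any sizes;*
2. *$\lambda\to1$;*
3. *each assignment is at most $D=o(N)$ times as likely as under independent assignment with the same $P_i$;*
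4. *$Z$ has a dependency graph of maximum degree $o(\sqrt N)$, and $n_\gamma=o(N)$.*

Case 2 includes the balanced Gram–Schmidt walk with robustness parameter $\phi\to1$, for which $\lambda\le1/\phi$ (Harshaw et al., 2024). Case 3 includes rerandomization with equal arms, a criterion symmetric in the arms, and acceptance probability bounded below; there $D=O(\sqrt N)$.

One might hope to attain $v^{\rm iso}$ whenever $\lambda$ is bounded. This is false.

**Proposition 4.4.** *Use matched pairs with probability $p\in\{1/2,1\}$, and fair coins otherwise. Let $y_i(0)=0$ and let the $y_i(1)$ be i.i.d. uniform signs. Then $v^{\rm iso}(y)\to1$ in probability, but every valid $\tilde v$ has $\liminf\mathbb P(\tilde v\ge1+p-\epsilon)\ge p$ for all $\epsilon>0$.*

Here $\Gamma=0$ when $p=1$, and $n_\gamma=0$ when $p=1/2$. So neither $\Gamma=o(N^2)$ nor $n_\gamma=o(N)$ can be dropped, whatever estimator is used.

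### 4.3 Small blocks

Matched pairs, clusters, and strata with one treated unit have many irregular pairs. For these designs the sharp bound is a linear program.

Suppose there are $n$ independent blocks of fixed size $q$, each assigned by the same fixed probabilistic law with support $\mathcal Z$. Then $v(y)=\int v_0\,d\mu_y$, where $\mu_y$ is the empirical law of the block tables and $v_0$ is the function $v$ of a single block.

For a law $\mu$ on $[-B,B]^{2q}$ and $z\in\mathcal Z$, let $\mu^z$ be the law of the entries that $z$ reveals. Let $\hat\mu^z$ be the empirical law of the outcomes in the blocks assigned $z$. Define

$$\hat v_{\rm bl}=\max\Big\{\int v_0\,d\mu:\ W_1(\mu^z,\hat\mu^z)\le n^{-1/(q+3)}\text{ for all }z\in\mathcal Z\Big\},$$

with value $+\infty$ if the program is undefined or infeasible.

**Theorem 4.5.** *The statistic $\hat v_{\rm bl}$ is valid. If the block tables are i.i.d. from any fixed law and independent of $Z$, then every valid $\tilde v$ satisfies $\mathbb P(\tilde v<\hat v_{\rm bl}-\epsilon)\to0$ for all $\epsilon>0$.*

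## 5. Conclusion

Unbiased imputation followed by a superquantile gives finite-sample inference for every probabilistic design, and neither the superquantile nor the order of the slack can be improved. These lower bounds are worst-case over designs. For a design that satisfies a central limit theorem, a Wald interval based on $\hat v$ can be shorter, especially with unequal arms. We have not determined the sharp variance bound outside the classes of Section 4. By Proposition 4.4 it is not always the isotone value.

## A. Appendix

For a random variable $X$ we write $\|X\|_2=(\mathbb EX^2)^{1/2}$.

### A.1 Proofs of the results in Section 2

We use four consequences of (2).

* **(S1)** $S_\alpha$ is monotone, subadditive and positively homogeneous.
* **(S2)** $S_\alpha(X)\le\|X\|_2/\sqrt\alpha$, because $\mathbb EW^2\le1/\alpha$.
* **(S3)** $\mathbb P(X>S_\alpha(X))\le\alpha$. Otherwise the normalized indicator of this event is a feasible $W$ with $\mathbb E[XW]>S_\alpha(X)$.
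* **(S4)** If $X=\max_{k\le K}X_k$ and $\mathbb Ee^{tX_k}\le e^{t^2c^2/2}$ for all $t>0$, then $S_\alpha(X)\le c\sqrt{2\log(K/\alpha)}$. Indeed, Jensen's inequality gives $e^{t\mathbb E[XW]}\le\mathbb E[We^{tX}]\le Ke^{t^2c^2/2}/\alpha$, and we optimize over $t$.

**Proof of Lemma 2.1.** Let $g$ be a subgradient of $\Phi$ at the true table. It is nonrandom, $\|g\|\le\ell$, and

$$\Phi(\hat y)\ge\Phi(y)+\langle g,\hat y-y\rangle .$$

For a fixed assignment the last term is affine in $m$, so it is at least its minimum over $m^1,\dots,m^K$. By (3), its value at $m^k$ is $-\langle c^k,\xi\rangle$, where

$$c^k_i=-r_ig_i(1)\big(y_i(1)-m^k_i(1)\big)+r_i^{-1}g_i(0)\big(y_i(0)-m^k_i(0)\big).$$

Cauchy–Schwarz gives $(c_i^k)^2\le\kappa^2B^2(g_i(0)^2+g_i(1)^2)$. Summing over $i$ finishes the proof. ∎

**Proof of Theorem 2.2.** Let $\Delta=\max_k\langle c^k,\xi\rangle$. Then

$$\mathbb E\Delta^2\le\sum_k(c^k)^\top Rc^k\le K\lambda\ell^2\kappa^2B^2.\tag{4}$$

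(a) The function $\sigma$ is a seminorm bounded by $L\|\cdot\|$, so it is convex and $L$-Lipschitz. By (4), $\mathbb E\Delta^2\le s^2$, and hence $\mathbb P(\Delta>s/\sqrt\beta)\le\beta$. Outside this event Lemma 2.1 gives $\sigma(\hat y)+s/\sqrt\beta\ge\sigma(y)$.

(b) Let $\Phi(x)=S_\alpha(|e(Z',x)|)$. By (S1) and (S2), $\Phi$ is sublinear and at most $L\|x\|/\sqrt\alpha$. It is therefore convex and Lipschitz with $\ell=L/\sqrt\alpha$. By (4) and (S2), $S_\alpha(\Delta)\le s/\alpha$.

Put $X=|e(Z,y)|$, so that $S_\alpha(X)=\Phi(y)$. If $X>\Phi(\hat y)+s/\alpha$, then Lemma 2.1 and (S1) give

$$X+\Delta>\Phi(y)+s/\alpha\ge S_\alpha(X)+S_\alpha(\Delta)\ge S_\alpha(X+\Delta).$$

By (S3) this event has probability at most $\alpha$. The argument is the same without absolute values. ∎

**Proof of Corollary 2.3.** For $\Phi=\sigma$, the Chernoff and union bounds give $\mathbb P(\Delta>t)\le K\exp(-t^2/(2\nu L^2\kappa^2B^2))$. This proves the first claim.

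For HT, apply (S4) to $|e|=\max(e,-e)$ and use $\|u\|\le\kappa\|y\|$. This allows $\ell=\kappa\sqrt{2\nu\log(2/\alpha)}/N$ in part (b). A second use of (S4) gives

$$S_\alpha(\Delta)\le\ell\kappa B\sqrt{2\nu\log(K/\alpha)}\le2\nu\kappa^2B\log(2K/\alpha)/N.\qquad∎$$

**Proof of Corollary 2.4.** Lemma 2.1 holds for every assignment. With $\Phi=\sigma$, we have $\langle c^k,\mathbb E_{\mathbb Q}\xi\rangle\le L\kappa B\delta\sqrt N$. Now apply (4) and Markov's inequality to $\xi-\mathbb E_{\mathbb Q}\xi$, with $\lambda'$ in place of $\lambda$. ∎

### A.2 Proof of Theorem 3.1 and Corollary 3.2

We build two families of tables that produce the same data on an event of probability $\alpha'$. The first has no treatment effect and a scaled error law close to $G$. In the second, the scaled error on that event is close to $S_{\alpha'}(G)$.

**Splitting $G$.** Let $Q$ be the quantile function of $G$. Let $\mu_+=S_{\alpha'}(G)$ and $\mu_-$ be its averages on $(1-\alpha',1)$ and $(0,1-\alpha')$. Let $h$ be a random sign with $\mathbb P(h=1)=\alpha'$, so that $\mathbb E\mu_h=0$.

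Cut each of the two intervals into $2^d$ equal pieces. Let $f_\pm:\mathbb F_2^d\to\mathbb R$ list the averages of $Q-\mu_\pm$ on the pieces. Both functions have mean zero. Let $G_d$ be the law of $\mu_h+f_h(U)$, with $U$ uniform and independent of $h$. The step functions converge to $Q$ in $L^2$, so we can fix $d$ with $W_2(G_d,G)\le\epsilon/2$.

**Functions with flat spectrum.** Let $\mathbb F$ be the field with $2^t$ elements, $t\ge d$, and let $\pi:\mathbb F\to\mathbb F_2^d$ be linear and onto. For $x,\omega\in\mathbb F^2$, put

$$\chi_x(\omega)=(-1)^{\mathrm{Tr}(x_1\omega_1+x_2\omega_2)},\qquad\varphi_\pm(\omega)=f_\pm(\pi(\omega_1\omega_2)),\qquad\hat\varphi_\pm(x)=\mathbb E_\omega[\varphi_\pm(\omega)\chi_x(\omega)].$$

Since $f_\pm$ has mean zero, $\varphi_\pm$ is a combination of at most $2^d$ functions $(-1)^{\mathrm{Tr}(c\,\omega_1\omega_2)}$ with $c\ne0$. The coefficients have modulus at most $\|f_\pm\|_\infty$. Every Fourier coefficient of such a function has modulus $2^{-t}$, because averaging over $\omega_2$ forces $c\,\omega_1=x_2$. Hence

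$$|\hat\varphi_\pm(x)|\le A2^{-t}\quad\text{for all }x,\qquad A=2^d\max_\pm\|f_\pm\|_\infty.\tag{5}$$

**The design.** Let $n=4^t-1$ and $N=3n$. There are three sets of $n$ units. Sets 1 and 2 are indexed by $x\in\mathbb F^2\setminus\{0\}$. Draw $h$, draw $\omega$ uniformly and independently, and put

$$\xi_{1x}=\chi_x(\omega),\qquad\xi_{2x}=h\,\chi_x(\omega).$$

Let $b=(3\mathbb E\mu_h^2+1)^{1/2}$. Given $h$, round $\mu_h\sqrt N/b$ without bias to one of the two nearest integers with the parity of $n$, and call the result $T$. For large $t$ we have $|T|\le n$. Give set 0 a uniformly random sign vector with sum $T$. These steps are independent of $\omega$.

Every $\xi_i$ has mean zero, so the design is balanced. Set 0 is uncorrelated with the other two. Sets 1 and 2 contribute $2\times2$ blocks to $R$, with eigenvalues $1\pm\mathbb Eh\le2$.

The block of set 0 is exchangeable. Its eigenvalue on constant vectors is $\mathbb ET^2/n\le3\mathbb E\mu_h^2/b^2+4/n$. Its trace is $n$, so its other eigenvalue is at most $n/(n-1)$. Thus $\lambda\le2$ for large $t$.

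**The tables.** Put

$$c_{1x}=\tfrac12\sqrt N\big(\hat\varphi_+(x)+\hat\varphi_-(x)\big),\qquad c_{2x}=\tfrac12\sqrt N\big(\hat\varphi_+(x)-\hat\varphi_-(x)\big).$$

By (5), $|c_{jx}|\le\sqrt3A$. For $\theta\in\mathbb F^2$ define two tables. Both have all entries $b/2$ on set 0. On sets $j=1,2$,

$$\mathcal N_\theta:\ y_{jx}(1)=y_{jx}(0)=\tfrac12c_{jx}\chi_x(\theta),\qquad\mathcal A_\theta:\ y_{jx}(1)=-y_{jx}(0)=\tfrac12c_{jx}\chi_x(\theta).$$

All entries are bounded by $B=\max(b,\sqrt3A)/2$, which does not depend on $t$. By (1) and Fourier inversion,

$$\sqrt N(\hat\tau-\tau)=\begin{cases}bT/\sqrt N+\varphi_h(\omega+\theta)-\hat\varphi_h(0)&\text{under }\mathcal N_\theta,\\ bT/\sqrt N&\text{under }\mathcal A_\theta.\end{cases}\tag{6}$$

We have $|bT/\sqrt N-\mu_h|\le2b/\sqrt N$ and $\hat\varphi_h(0)\to0$. Also $\omega+\theta$ is uniform, and $\pi(\omega_1\omega_2)$ is uniform given $\omega_1\ne0$. The first law in (6) therefore does not depend on $\theta$ and converges weakly to $G_d$. It is uniformly bounded, so it converges in $W_2$ and is within $\epsilon$ of $G$ for large $t$.

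**Indistinguishability.** Take $t$ so large that $2b/\sqrt N<\epsilon$. By (6), validity of $\hat c$ under $\mathcal A_\theta$ gives $\mathbb P(h=1,\ \sqrt N\hat c<\mu_+-\epsilon)\le\alpha$. So under every $\mathcal A_\theta$,

$$\mathbb P\big(h=1,\ \sqrt N\hat c\ge\mu_+-\epsilon\big)\ge\alpha'-\alpha.\tag{7}$$

When $h=1$, the outcome of unit $jx$ under $\mathcal A_\theta$ is $\tfrac12c_{jx}\chi_x(\theta+\omega)$. The data are thus exactly those that $\mathcal N_{\theta+\omega}$ produces under the same assignment.

Now draw $\theta$ uniformly. Then $\theta+\omega$ is uniform and independent of $(h,Z)$. So (7) also holds on average over the tables $\mathcal N_\theta$, and hence for at least one of them. This proves Theorem 3.1. ∎

**Proof of Corollary 3.2.** Let $G$ be the mean-zero two-point law with mass $1-\alpha/2$ at $-1$. Then $\mu_+>0$. Choose $\epsilon$ with $4\epsilon^2<\alpha/2$. Any law within $\epsilon$ of $G$ in $W_2$ puts mass at most $\alpha/2+4\epsilon^2<\alpha$ above $-1/2$.

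Under $\mathcal A_0$, when $h=1$, the imputed vector $\hat u=2Y$ is the vector $u$ of $\mathcal N_\omega$. The $(1-\alpha)$-quantile of $\sqrt Ne^*$ is therefore at most $-1/2$. Meanwhile $\sqrt N(\hat\tau-\tau)\to\mu_+>0$ and $\sqrt Ns/\alpha\to0$. For large $t$ the limit fails whenever $h=1$. ∎

### A.3 Proof of Theorem 3.3

Let $k=2^d$ be the largest power of two with $k\le1/(4\beta)$, so that $k>1/(8\beta)$. Form $k$ clusters of $\lambda$ units, indexed by $\mathbb F_2^d$. Assign them by a uniformly random affine function $\mathbb F_2^d\to\mathbb F_2$. Assign the remaining units by independent fair coins. Distinct clusters are pairwise independent, so $\|R\|_{\rm op}=\lambda$. There are $2k$ possible cluster assignments.

For each such assignment $z$, define a table $y^z$. Clustered units have $(y_i(0),y_i(1))=(1,0)$ if $z$ treats them and $(0,-1)$ otherwise. All other entries are zero. Then

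$$\sigma(y^z)=\lambda\sqrt k/N,\qquad\tau(y^z)=-k\lambda/N .$$

When the cluster assignment is $z$, this table produces only zeros, as the zero table does, and $\hat\tau=0$. Validity for $y^z$ therefore shows that, under the zero table,

$$\mathbb P\big(\text{the cluster assignment is }z,\ \tilde\sigma<\lambda\sqrt k/N\big)\le\beta .$$

Summing over $z$ gives $\mathbb P(\tilde\sigma<\lambda\sqrt k/N)\le2k\beta\le1/2$. The same argument gives $\mathbb P(\hat c<k\lambda/N)\le1/2$. Both claims follow from $k>1/(8\beta)$. ∎

### A.4 Proofs of the results in Section 4

**Proof of Theorem 4.1.** Constants $C$ depend only on $B,\kappa,\lambda,\gamma$. By (3), $\hat u_i=u_i+\xi_id_i$, where $d_i=r_i^2y_i(1)-r_i^{-2}y_i(0)$. Both $u_i$ and $d_i$ are bounded by $C$. Let $U=\sum_{i\ne j}M_{ij}\hat u_i\hat u_j$.

*Mean of $U$.* The functions $1,\xi_i,\xi_j,\xi_i\xi_j$ form an orthonormal basis under the product of the laws of $Z_i$ and $Z_j$. Expanding in this basis shows that the joint law has density $1+R_{ij}\xi_i\xi_j$ with respect to that product. For a regular pair this gives $\mathbb E[M_{ij}\hat u_i\hat u_j]=R_{ij}u_iu_j$. For any other pair the expectation is $R_{ij}u_iu_j+R_{ij}^2d_id_j$. Hence

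$$\Big|\mathbb EU-\sum_{i\ne j}R_{ij}u_iu_j\Big|\le Cn_\gamma .$$

*Fluctuation of $U$.* Write $M_{ij}\hat u_i\hat u_j=R_{ij}\hat u_i\hat u_j+R_{ij}^2\eta_{ij}$. Here $\eta_{ij}=-\xi_i\xi_j\hat u_i\hat u_j/(1+R_{ij}\xi_i\xi_j)$ for regular pairs, and $\eta_{ij}=0$ otherwise. This function of $(Z_i,Z_j)$ is bounded by $C$ and symmetric in $i,j$. So

$$\eta_{ij}=\eta^{(0)}_{ij}+\eta^{(1)}_{ij}\xi_i+\eta^{(1)}_{ji}\xi_j+\eta^{(2)}_{ij}\xi_i\xi_j$$

with nonrandom coefficients bounded by $C$. Consequently

$$U=\text{const}+2\langle c,\xi\rangle+\sum_{i\ne j}w_{ij}\xi_i\xi_j,$$

$$c_i=d_i\big((R-I)u\big)_i+\sum_{j\ne i}R_{ij}^2\eta^{(1)}_{ij},\qquad w_{ij}=R_{ij}d_id_j+R_{ij}^2\eta^{(2)}_{ij}.$$

We have $\|R-I\|_{\rm op}\le\lambda$ and $\sum_jR_{ij}^2=(R^2)_{ii}\le\lambda$. So $\|c\|\le C\sqrt N$ and $|w_{ij}|\le C|R_{ij}|$. It follows that $\|U-\mathbb EU\|_2\le C(\sqrt N+\sqrt\Gamma)$.

*Diagonal terms.* Fix $g$ and $a$. Let $F$ and $\hat F$ be the distribution functions corresponding to $Q_{ga}$ and $\hat Q_{ga}$. Put

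$$H(x)=\frac1{n_g}\sum_{i\in I_g}\frac{\mathbb I(Z_i=a)}{\mathbb P(Z_i=a)}\,\mathbb I(u_i(a)\le x).$$

The difference $H(x)-F(x)$ is linear in $(\xi_i)_{i\in I_g}$, with coefficients of modulus at most $\kappa/n_g$. Its $L^2$ norm is therefore at most $\kappa\sqrt{\lambda/n_g}$, including at $x=\infty$.

Since $H(x)=\hat F(x)H(\infty)$, we have $|\hat F(x)-H(x)|\le|1-H(\infty)|$. Hence $\|\hat F(x)-F(x)\|_2\le2\kappa\sqrt{\lambda/n_g}$. Both laws are supported in $[-\kappa B,\kappa B]$, and $\int|\hat Q_{ga}-Q_{ga}|=\int|\hat F-F|$. By Minkowski's inequality this integral has $L^2$ norm at most $C/\sqrt{n_g}$.

The quantile functions are bounded, so the diagonal part of $\hat v-v^{\rm iso}(y)$ has $L^2$ norm at most $C\sum_g\sqrt{n_g}/N\le C\sqrt{J/N}$. Adding the two bounds on $U$, divided by $N$, proves the first claim. The second follows from Markov's inequality and $v^{\rm iso}\ge v$. ∎

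**Proof of Theorem 4.2.** The law of the data depends only on the marginal laws of $y_i(0)$ and $y_i(1)$. The probability in question is therefore unchanged if we couple these marginals isotonically in each group. In the new model treatment almost surely preserves ranks within groups, so $v^{\rm iso}(y)=v(y)$.

Theorem 4.1, applied conditionally on the table, gives $\mathbb P(\hat v>v(y)+\epsilon/2)\to0$. Validity gives $\mathbb P(\tilde v<v(y)-\epsilon/2)\to0$. A union bound finishes the proof. ∎

**Proof of Proposition 4.3.** Let $E=\|R-I\|_F^2=\mathrm{tr}R^2-N\le(\lambda-1)N$. Let $w$ have zero diagonal and $|w_{ij}|\le|R_{ij}|$. Then

$$\mathbb E(\xi^\top w\xi)^2\le\kappa^2N\,\mathbb E\|w\xi\|^2\le\kappa^2\lambda NE.\tag{8}$$

This proves the general bound. An irregular pair has $1-|R_{ij}|\kappa^2<\gamma\le1/2$, so $n_\gamma\le4\kappa^4E$. Thus $E=o(N)$ is sufficient, which settles case 2.

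In case 3, $E=\mathbb E[\xi^\top(R-I)\xi]$. Under independent assignment this quadratic form has second moment $2E$. Hence $E^2\le2DE$, and $E=o(N)$.

In case 1, consider a stratum with $n$ units, $n_a\ge2$ of them in arm $a$. Two of its units both receive $a$ with probability $\frac{n_a(n_a-1)}{n(n-1)}\ge\frac12(n_a/n)^2$. Discordant assignments are more likely than under independence. So all pairs are regular. Each stratum has $E\le2$, the strata are independent, and $w$ vanishes across them. Applying (8) in each stratum gives $\Gamma\le2\kappa^2\lambda N$.

In case 4, let $D$ be the maximum degree. Only edges have $w_{ij}\ne0$, and each product $\xi_i\xi_j$ on an edge is correlated with $O(D^2)$ such products. Using $2|w_{ij}w_{kl}|\le w_{ij}^2+w_{kl}^2$ gives $\Gamma=O(D^2\kappa^4E)=o(N^2)$. ∎

**Proof of Proposition 4.4.** We have $R_{ij}=-p$ within pairs and $R_{ij}=0$ across pairs. Since $y(0)=0$,

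$$v^{\rm iso}(y)=v(y)=1-\frac{2p}N\sum_{\text{pairs }\{i,j\}}y_i(1)y_j(1),$$

which tends to $1$ in probability. Consider instead tables with $y_j(1)=-y_i(1)$ within each pair and independent uniform signs across pairs. They all have $v(y)=1+p$.

Given that the matched-pairs component is used, the two models produce the same law of the data: one independent sign and one zero per pair. By validity in the second model, the probability that this component is used and $\tilde v<1+p-\epsilon$ tends to zero in both models. ∎

**Proof of Theorem 4.5.** Fix a table and $z\in\mathcal Z$. Given their number $n_z$, the blocks assigned $z$ form a simple random sample, and $n_z/n$ tends to a positive constant.

Partition $[-B,B]^q$ into $O(\delta^{-q})$ cubes of side at most $\delta$. The sample share of a cube with population share $p$ has standard deviation at most $\sqrt{p/n_z}$. By Cauchy–Schwarz,

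$$W_1(\hat\mu^z,\mu_y^z)=O_p\big(\delta+\sqrt{\delta^{-q}/n}\big)$$

uniformly in $y$. Taking $\delta=n^{-1/(q+2)}$ shows that $\mu_y$ is feasible with probability tending to one. In that event $\hat v_{\rm bl}\ge v(y)$, which proves validity.

Now let the blocks be i.i.d. from $\mu_0$, and put

$$\Psi(\delta)=\max\Big\{\int v_0\,d\mu:\ W_1(\mu^z,\mu_0^z)\le\delta\text{ for all }z\Big\}.$$

The laws on $[-B,B]^{2q}$ form a weakly compact set, and the objective and constraints are weakly continuous. So $\Psi(\delta)\downarrow\Psi(0)$ as $\delta\downarrow0$. Since $W_1(\hat\mu^z,\mu_0^z)\to0$ in probability, $\hat v_{\rm bl}\le\Psi(0)+o_p(1)$.

Finally, draw the blocks from a maximizer for $\Psi(0)$. The law of the data is unchanged, and $v(y)\to\Psi(0)$ by the law of large numbers. Any valid $\tilde v$ therefore has $\mathbb P(\tilde v<\Psi(0)-\epsilon/2)\to0$ in both models, which proves the claim. ∎
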